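\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\Pin}[1]{\mathcal P^{#1}_{(o)}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\oM}{\operatorname{M}}
\newcommand{\pp}{+_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1:} }
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
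\title[Centro-Affine $L_p$-Minkowski Valuations]{$\SL(n)$-Contravariant $L_p$-Minkowski Valuations on Polytopes with the Origin in the Interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge3$ and $1\le p<\infty$, we classify the $\SL(n)$-contravariant $L_p$-Minkowski valuations on polytopes containing the origin in their interiors, without any homogeneity or regularity assumption. They are generated by the asymmetric $L_p$-projection bodies, the polar body, its reflection, and the asymmetric $L_p$-moment bodies of the polar. In the plane no such finite list exists.
\end{abstract}

\maketitle

\section{Introduction}

A valuation on a class of convex bodies in $\R^n$ is a map $\Phi$ into an abelian semigroup for which
\[
\Phi(K\cup L)+\Phi(K\cap L)=\Phi(K)+\Phi(L)
\]
holds as soon as all four sets belong to the class. Many constructions of affine convex geometry are determined by this property together with their behaviour under the special linear group. An operator $\Phi$ with values in convex bodies is $\SL(n)$-contravariant if $\Phi(\phi K)=\phi^{-t}\Phi K$ for all $\phi\in\SL(n)$, and $\SL(n)$-covariant if $\Phi(\phi K)=\phi\,\Phi K$. We consider $L_p$-Minkowski valuations, $1\le p<\infty$. Their values lie in the set $\cK^n_o$ of convex bodies containing the origin, with the addition given in terms of support functions by
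\[
h(K\pp L,\cdot)^p=h(K,\cdot)^p+h(L,\cdot)^p .
\]

The theory is well developed on the set $\cP^n$ of all polytopes and on the set $\cP^n_o$ of polytopes containing the origin $o$. The homogeneous valuations on $\cP^n_o$ were classified by Ludwig \cite{Lud05}. Homogeneity was removed by Haberl \cite{Hab12} for $p=1$ and by Parapatits \cite{Par14,Par14co} for $p>1$. In particular, for $n\ge3$ and $p>1$, Parapatits \cite{Par14} proved that the contravariant $L_p$-Minkowski valuations on $\cP^n_o$ are the $L_p$-combinations of the two asymmetric $L_p$-projection body operators (the symmetric one is from \cite{LYZ00}). These are defined by
\[
h(\Pi_p^\pm P,u)^p=\sum_{v\in\cN(P),\ h(P,v)>0}\vol_{n-1}(F(P,v))\,h(P,v)^{1-p}\langle v,u\rangle_\pm^p ,
\]
where $F(P,v)$ is the facet with outer unit normal $v$, the set of these normals is $\cN(P)$, and $t_\pm=\max\{\pm t,0\}$. Li and Leng \cite{LL16} covered the range $1\le p\le\infty$. Li \cite{Li20,Li21} passed to function valued valuations, and Tang, Li and Leng \cite{TLL24} classified the contravariant ones on $\cP^n_o$ and $\cP^n$, $n\ge3$, with no assumption of regularity.

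These results say nothing about the polar body $P^*$, which exists only on the smaller set $\Pin n$ of polytopes containing the origin in their interiors. This domain was first studied by Ludwig \cite{Lud02}. It is harder to work with, because a hyperplane never cuts one of its members into two members. Haberl and Parapatits classified the measurable scalar, vector and symmetric tensor valuations on $\Pin n$ that are compatible with $\SL(n)$ \cite{HP14,HP16,HP17}. For body valued valuations, the closest result is Ludwig's classification \cite{Lud10} of the covariant Minkowski valuations on convex bodies with the origin in the interior. It assumes both continuity and homogeneity.

Our first main theorem needs neither. Compared with the theorem of Parapatits, the operator is only required to be defined on $\Pin n$, and four further operators appear. The asymmetric $L_p$-moment bodies are given by $h(\oM_p^\pm P,u)^p=\int_P\langle x,u\rangle_\pm^p\,dx$.

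\begin{theorem*}
Let $n\ge3$ and $1\le p<\infty$. The $\SL(n)$-contravariant $L_p$-Minkowski valuations $\Phi\colon\Pin n\to\cK^n_o$ are precisely the operators
\[
\Phi P=c_1\Pi_p^+P\pp c_2\Pi_p^-P\pp c_3P^*\pp c_4(-P^*)\pp c_5\oM_p^+P^*\pp c_6\oM_p^-P^*
\]
with constants $c_1,\dots,c_6\ge0$.
\end{theorem*}

Since polarity is an involution of $\Pin n$, replacing $P$ by $P^*$ gives the classification of the covariant valuations as well.

For $p=1$ it is natural to allow values in the set $\cK^n$ of all convex bodies. Write $\Pi=\Pi_1^+=\Pi_1^-$ for the projection body, $\oM P=\oM_1^+P+\oM_1^-P$ for the moment body and $m(P)=\int_Px\,dx$ for the moment vector. The second main theorem removes homogeneity from Ludwig's result and weakens continuity to measurability. Here measurability cannot be dropped (Remark~\ref{rem:wild}).

\begin{theorem*}
Let $n\ge3$. The measurable $\SL(n)$-contravariant Minkowski valuations $\Phi\colon\Pin n\to\cK^n$ are precisely the operators
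\[
\Phi P=c_0\,m(P^*)+c_1\Pi P+c_2P^*+c_3(-P^*)+c_4\oM P^*
\]
with constants $c_0\in\R$ and $c_1,\dots,c_4\ge0$.
\end{theorem*}

The dimension $n=2$ is excluded in \cite{Par14} and above. For $L\in\cK^2_o$ we define $\Pi_{p,L}\colon\cP^2_o\to\cK^2_o$ by
\begin{equation}\label{eq:PiL}
h(\Pi_{p,L}P,u)^p=\sum_{\substack{v\in\cN(P)\\ h(P,v)>0}}h(P,v)\int_{F(P,v)}h\Big(L,\Big(\frac{\langle v,u\rangle}{h(P,v)},\det(x,u)\Big)\Big)^p\,dx .
\end{equation}
The segments $L=[o,\pm e_1]$ give $\Pi_p^\pm$. Call a valuation simple if it maps lower dimensional polytopes to $\{o\}$. For $n\ge3$ and $p>1$, contravariant valuations on $\cP^n_o$ are automatically simple \cite[Lemma 5.1]{Par14}. The third main theorem determines the simple ones in the plane.

\begin{theorem*}
Let $1\le p<\infty$. The map $L\mapsto\Pi_{p,L}$ is a bijection from $\cK^2_o$ onto the set of simple $\SL(2)$-contravariant $L_p$-Minkowski valuations on $\cP^2_o$. The restrictions of these valuations to $\Pin2$ are not generated by finitely many operators.
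\end{theorem*}

We do not classify the non-simple planar valuations or all valuations on $\Pin2$, and we do not treat $p=\infty$.

The proof of the first two theorems extends a valuation from $\Pin n$ to all polytopes whose facet hyperplanes avoid the origin. A signed decomposition into pyramids then reduces everything to real valued $\SL(n-1)$-invariant valuations. A related reduction, by cone functions, was used for valuations on convex functions by Mussnig \cite{Mus19}. To avoid measurability, we show that the scalar classification of Haberl and Parapatits also holds for nonnegative valuations (Theorem~\ref{thm:scalar}). This is a special case of the problem of removing measurability from that classification, which is posed in \cite[Section 2.1]{Lud23}.

\section{Preliminaries}

Our reference for convex bodies is \cite{Sch14}. We write $V$ for volume in the ambient dimension. On $\Pin n$ we set $\chi(P)=1$ and $V^*(P)=V(P^*)$. If $K\cup L$ is convex, then the support functions of $K\cup L$ and $K\cap L$ are the maximum and the minimum of those of $K$ and $L$. If moreover $K,L\in\Pin n$, then $(K\cup L)^*=K^*\cap L^*$ and $(K\cap L)^*=K^*\cup L^*$. Also $(\phi K)^*=\phi^{-t}K^*$.

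For $p>0$, let $C_p(\R^n)$ be the space of positively $p$-homogeneous functions in $C(\R^n)$. Measurability means Borel measurability for the Hausdorff metric. A map $Z\colon\Pin n\to C(\R^n)$ is measurable if $P\mapsto Z(P)(u)$ is measurable for each $u$. We call a real valued or function valued map \emph{regular} if it is nonnegative or measurable.

An additive function on $(0,\infty)$ extends to an additive function on $\R$. It is linear if it is measurable or bounded from one side on some interval. We call $\ell\colon(0,\infty)\to\R$ logarithmic if $\ell(xy)=\ell(x)+\ell(y)$.

For distinct $t_0,\dots,t_n$, the divided difference of a function $f$ is
\[
f[t_0,\dots,t_n]=\sum_{i=0}^n\frac{f(t_i)}{\prod_{j\ne i}(t_i-t_j)} .
\]
It vanishes exactly when $f$ agrees at the nodes with a polynomial of degree less than $n$, and it equals $1$ for $f(t)=t^n$. Let $S$ be an $n$-simplex with vertices $w_i$, and suppose that the numbers $t_i=\langle w_i,u\rangle$ are distinct. For $f\in C^n(\R)$, the Hermite--Genocchi formula states that
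\begin{equation}\label{eq:HG}
\int_Sf^{(n)}(\langle x,u\rangle)\,dx=n!\,V(S)\,f[t_0,\dots,t_n].
\end{equation}

Let $\lambda_i(x)$ be the barycentric coordinates of $x$ with respect to $S$, and put $\lambda_i=\lambda_i(o)$. Suppose that no $\lambda_i$ vanishes. Define $\xi_i\in\R^n$ by $\langle\xi_i,x\rangle=1-\lambda_i(x)/\lambda_i$, and let $S^\sharp=\conv\{\xi_0,\dots,\xi_n\}$. Then $\sum\lambda_i\xi_i=o$. The product of the matrix with rows $(1,-\xi_i)$ and the matrix with columns $(1,w_j)$ is diagonal with entries $1/\lambda_i$. Hence
\begin{equation}\label{eq:dual}
V(S)V(S^\sharp)=\frac1{(n!)^2\prod|\lambda_i|},\qquad V(\conv\{o,\xi_j:j\ne i\})=|\lambda_i|\,V(S^\sharp).
\end{equation}
We have $S\in\Pin n$ exactly when all $\lambda_i$ are positive, and then $S^\sharp=S^*$.

\section{Valuations}

An $n$-dimensional polytope is \emph{admissible} if none of its facet hyperplanes contains $o$. Let $\cG^n$ be the additive group generated by the indicator functions $\one_P$, $P\in\Pin n$, where functions that agree almost everywhere are identified.

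We use the following theorem of Volland and Groemer (see \cite[Section 6.2]{Sch14}): a real valued valuation on $\cP^n$ extends to a homomorphism on the group generated by the indicator functions of polytopes. The first proof adapts the device of \cite[Lemma 3.3]{Par14}, where the origin is adjoined to a polytope.

\begin{lemma}\label{lem:ext}
Every valuation $\mu\colon\Pin n\to\R$ extends uniquely to a homomorphism $\cG^n\to\R$. If $Q$ is admissible, then $\one_Q\in\cG^n$.
\end{lemma}
\begin{proof}
Suppose that $f=\sum a_i\one_{P_i}$ vanishes almost everywhere, where $a_i\in\mathbb Z$ and $P_i\in\Pin n$. Fix $x$. For $r<1$ close to $1$, the point $rx$ is interior to each $P_i$ that contains $x$, and lies outside the other $P_i$. So $f$ equals $f(x)$ near $rx$. Hence $f$ vanishes everywhere.

Choose $R\in\Pin n$ contained in all $P_i$, and write $P_R=\conv(P\cup R)$ for $P\in\cP^n$. If $P\cup Q$ is convex, then $P_R\cup Q_R=(P\cup Q)_R$, and comparing support functions gives $P_R\cap Q_R=(P\cap Q)_R$. Thus $P\mapsto\mu(P_R)$ is a valuation on $\cP^n$ which agrees with $\mu$ on the $P_i$. The theorem of Volland and Groemer yields $\sum a_i\mu(P_i)=0$. This proves the first assertion.

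Let $Q$ be admissible, and let $H_j$ be the closed halfspace that contains $o$ and is bounded by the $j$-th facet hyperplane of $Q$. Let $J_+$ be the set of $j$ with $Q\subseteq H_j$, and let $J_-$ consist of the other indices. For any $R\in\Pin n$ containing $Q$ we have, almost everywhere,
\begin{equation}\label{eq:IE}
\one_Q=\one_R\prod_{j\in J_+}\one_{H_j}\prod_{j\in J_-}(1-\one_{H_j})=\sum_{I\subseteq J_-}(-1)^{|I|}\,\one_{R\cap\bigcap_{j\in I\cup J_+}H_j}.
\end{equation}
All polytopes on the right belong to $\Pin n$.
\end{proof}

From now on $\mu$ also denotes the extension, and $\mu(Q)=\mu(\one_Q)$ for admissible $Q$. By uniqueness, the extension inherits every linear invariance of $\mu$. The extension of $V$ is the integral, and that of $\chi$ is the essential value near $o$. For $V^*$ we need a signed formula, which is an instance of Filliman's duality \cite{Fil92}.

\begin{lemma}\label{lem:polar}
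If $S$ is an admissible $n$-simplex, then
\[
V^*(S)=\frac1{(n!)^2\,V(S)\,\lambda_0\cdots\lambda_n}.
\]
\end{lemma}
\begin{proof}
In \eqref{eq:IE} we have $H_j=\{\langle\xi_j,\cdot\rangle\le1\}$ and $J_-=\{j:\lambda_j<0\}$. Apply $V^*$ and let $R$ run through larger and larger centred cubes, so that $R^*\to\{o\}$. This gives
\[
V^*(S)=\sum_{I\subseteq J_-}(-1)^{|I|}\,V(\conv\{o,\xi_j:j\in I\cup J_+\}).
\]
Only $I=J_-$ and the sets $I=J_-\setminus\{i\}$ contribute. The facets of $S^\sharp$ visible from $o$ are those opposite to $\xi_i$, $i\in J_-$. So the volume for $I=J_-$ is $V(S^\sharp)$ plus the sum of the other volumes. Therefore $V^*(S)=(-1)^{|J_-|}V(S^\sharp)$, and \eqref{eq:dual} applies.
\end{proof}

The \emph{height} of a point is its last coordinate. The next lemma is a truncated form of the cone decomposition of Lawrence and Varchenko \cite{Law91,Var87}.

\begin{lemma}\label{lem:LV}
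Let $S$ be an admissible $n$-simplex whose vertices $w_i$ have heights $t_0<\dots<t_n$, and let $s\notin\{0,t_0,\dots,t_n\}$. Put
\[
r_{ij}=\frac{t_i-s}{t_i-t_j},\quad \varepsilon_i=\sgn\prod_{j\ne i}r_{ij},\quad Y_i=\conv\{w_i,\ w_i+r_{ij}(w_j-w_i):j\ne i\}.
\]
Then $Y_i$ is an admissible pyramid with apex $w_i$ and base at height $s$, and $\one_S=\sum_i\varepsilon_i\one_{Y_i}$ almost everywhere.
\end{lemma}
\begin{proof}
The facet hyperplanes of $Y_i$ are those of $S$ through $w_i$ and the hyperplane at height $s$. So $Y_i$ is admissible. Let $\eta_j$ be the indicator function of $\{x:\lambda_j(x)\ge0\}$. By telescoping,
\[
\sum_{i=0}^n\ \prod_{j<i}\eta_j\prod_{j>i}(\eta_j-1)=\prod_j\eta_j-\prod_j(\eta_j-1)=\one_S ,
\]
because the $\lambda_j(x)$ cannot all be negative. Almost everywhere, the $i$-th summand is $(-1)^{n-i}$ times the indicator function of the cone with apex $w_i$ and edge directions $w_j-w_i$ for $j<i$ and $w_i-w_j$ for $j>i$. All these directions point downwards. The part of this cone above height $s$ is empty if $t_i<s$. If $t_i>s$, it is $Y_i$, and $\varepsilon_i=(-1)^{n-i}$. This proves the identity above height $s$. Reversing the vertical direction proves it below.
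\end{proof}

\section{$\SL(n)$-Contravariance}

It is convenient to pass to the covariant setting. A map $Z\colon\Pin n\to C(\R^n)$ is $\SL(n)$-covariant if
\[
Z(\phi P)(u)=Z(P)(\phi^tu)\qquad\text{for all }\phi\in\SL(n).
\]
An operator $\Phi$ on $\Pin n$ is a contravariant $L_p$-Minkowski valuation exactly when $Z(P)=h(\Phi P^*,\cdot)^p$ is a covariant valuation.

For a vertex $w$ of $P\in\Pin n$, let $V_w(P)$ be the volume of the convex hull of $o$ and the facet of $P^*$ dual to $w$. For $f\in C(\R)$ put
\[
\Gamma_f(P)(u)=\sum_wV_w(P)\,f(\langle w,u\rangle).
\]
This map is covariant, since $V_{\phi w}(\phi P)=V_w(P)$. Moreover,
\[
\Gamma_f(P^*)(u)=\frac1n\sum_{v\in\cN(P)}\vol_{n-1}(F(P,v))\,h(P,v)\,f\Big(\frac{\langle v,u\rangle}{h(P,v)}\Big).
\]
Every sum of the form $\sum_v\vol_{n-1}(F(P,v))\,g(h(P,v),v)$ is a valuation \cite[Lemma 4.1]{Par14}. So $\Gamma_f$ is a valuation. It is continuous in $P$ by the weak continuity of surface area measures. Minkowski's relation gives $\sum_wV_w(P)\,w=o$.

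For $p>0$ we thus have six continuous covariant valuations with values in $C_p(\R^n)$:
\begin{equation}\label{eq:six}
h(P,\pm u)^p,\qquad\int_P\langle x,u\rangle_\pm^p\,dx,\qquad\Gamma_{t_\pm^p}(P)(u).
\end{equation}
For $p\ge1$ they are the $p$-th powers of the support functions of $\pm P$, $\oM_p^\pm P$ and $n^{-1/p}\Pi_p^\pm P^*$. Consequently, the operators listed in the first two main theorems have the stated properties. For $p=1$ there is a further example,
\[
\Lambda=\Gamma_{t\log|t|},
\]
which takes values in $C_1(\R^n)$ by Minkowski's relation.

\begin{example}\label{ex:simplex}
Let $S\in\Pin n$ be a simplex, and suppose that $t_i=\langle w_i,u\rangle$ satisfy $t_0<\dots<t_n$. Then $h(S,u)^p=t_n^p$ and $h(S,-u)^p=|t_0|^p$. By \eqref{eq:HG},
\[
\int_S\langle x,u\rangle_\pm^p\,dx=V(S)\,B_\pm[t_0,\dots,t_n],\qquad B_\pm(t)=\frac{(\pm1)^n\,n!\,t_\pm^{n+p}}{(p+1)\cdots(p+n)} .
\]
By \eqref{eq:dual},
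\[
\Gamma_f(S)(u)=V^*(S)\sum_i\lambda_if(t_i).
\]
\end{example}

\section{Invariant Valuations on $\Pin2$}

Haberl and Parapatits \cite{HP14,HP16} proved that, for $n\ge2$, every measurable $\SL(n)$-invariant valuation $\Pin n\to\R$ is a linear combination of $\chi$, $V$ and $V^*$. In this section we prove the same for nonnegative valuations and $n=2$. As in their work, we start from mixed differences on quadrilaterals.

Let $\mu\colon\Pin2\to\R$ be an $\SL(2)$-invariant valuation. For $x,y>0$ put
\[
g(x,y)=\mu(\conv\{xe_1,ye_2,-e_1,-e_2\}).
\]
For a function $f$ of two positive variables write
\[
\Delta f(x,y)=f(x,y)-f(x',y)-f(x,y')+f(x',y'),
\]
where $x',y'>0$ are arbitrary. Write $d_{ab}=\det(a,b)$, and for $d_{ab}>0$ let $T(a,b)$ be the indicator function of $\conv\{o,a,b\}$. Then $\Delta T(xa,yb)$ is the mixed difference of the indicator functions of $\conv\{xa,yb,-a,-b\}$. So it belongs to $\cG^2$, and
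\begin{equation}\label{eq:Dg}
\mu(\Delta T(xa,yb))=\Delta g(x,y)\qquad\text{if }d_{ab}=1 .
\end{equation}

\begin{lemma}\label{lem:sym}
Suppose that $g(x,y)$ and $\tilde g(x,y)=g(y,x)$ have the same mixed differences. Then $\mu=c+\psi_1\circ V+\psi_2\circ V^*$ for a constant $c$ and additive functions $\psi_1,\psi_2$.
\end{lemma}
\begin{proof}
\step{1. Separation of Variables}
Define $E$ by $\mu(\conv\{\pm a,\pm b\})=4E(d_{ab})$ for $d_{ab}>0$. Split $\conv\{\pm xe_1,\pm ye_2\}$ into four triangles and use \eqref{eq:Dg}. This gives $4\Delta E(xy)=2\Delta g+2\Delta\tilde g=4\Delta g$. Hence
\begin{equation}\label{eq:DE}
\mu(\Delta T(xa,yb))=\Delta E(xy\,d_{ab})\qquad\text{whenever }d_{ab}>0 .
\end{equation}
Call a sequence of vectors positive if $d_{ab}>0$ whenever $a$ precedes $b$. For a positive triple $(a,b,c)$ put
\[
\tau=T(a,b)+T(b,c)-T(a,c),\qquad\delta=d_{ab}+d_{bc}-d_{ac}.
\]
If $\delta=0$, then $\tau=0$. Otherwise $\tau$ is $\sgn\delta$ times the indicator function of the admissible triangle $\conv\{a,b,c\}$. Define
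\[
k(a,b,c)=\mu(\tau)-E(d_{ab})-E(d_{bc})+E(d_{ac}).
\]
By \eqref{eq:DE}, the mixed differences of $k(xa,yb,zc)$ in any two of $x,y,z$ vanish. So it is a sum of three functions of one variable. Every positive triple is an $\SL(2)$-image of a triple $(xe_1,y(e_1+e_2),ze_2)$, and $x^{-2},y^{-2},z^{-2}$ are then equal to
\[
\alpha=\frac{d_{bc}}{d_{ab}d_{ac}},\qquad\beta=\frac{d_{ac}}{d_{ab}d_{bc}},\qquad\gamma=\frac{d_{ab}}{d_{ac}d_{bc}} .
\]
Therefore $k=k_1(\alpha)+k_2(\beta)+k_3(\gamma)$ for certain functions $k_1,k_2,k_3$.

\step{2. Functional Equations}
For a positive quadruple $(a,b,c,e)$ we have
\begin{equation}\label{eq:cocycle}
k(a,b,c)+k(a,c,e)=k(a,b,e)+k(b,c,e).
\end{equation}
The identity $d_{ac}d_{be}=d_{ab}d_{ce}+d_{ae}d_{bc}$ gives
\begin{align*}
\alpha(a,b,c)+\alpha(a,c,e)&=\alpha(a,b,e),\\
\beta(a,b,e)+\alpha(b,c,e)&=\beta(a,b,c),\\
\beta(a,c,e)+\gamma(a,b,c)&=\beta(b,c,e).
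\end{align*}
The three lines list the arguments in \eqref{eq:cocycle} that change when $a$, $b$ or $c$, respectively, is rescaled. In each line the two summands can be any positive numbers: their quotient is a cross ratio of the four directions, and their common scale is free. Hence each of
\begin{gather*}
k_1(x)+k_1(y)-k_1(x+y),\qquad k_2(x)+k_1(y)-k_2(x+y),\\
k_2(x)+k_3(y)-k_2(x+y)
\end{gather*}
is unchanged when $(x,y)$ is replaced by $(rx,ry)$, for all $x,y,r>0$.

By the first expression, $\varphi_r(x)=k_1(rx)-k_1(x)$ is additive in $x$. With $\varphi=\varphi_2$ we get $\varphi_r(x)=\varphi_r(2x)-\varphi_r(x)=\varphi(rx)-\varphi(x)$. So $k_1-\varphi$ is constant. By the second, $f=k_2-\varphi$ has the property that $f(rx)-f(x)$ is independent of $x$. So $f$ is a logarithmic function $\ell$ plus a constant. By the third, $k_3-\varphi$ is constant. Altogether,
\[
k=\varphi(\alpha+\beta+\gamma)+\ell(\beta)+k_0
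\]
with a constant $k_0$. Put $\psi(x)=E(x)-\ell(x)+\varphi(2/x)+k_0$. Expanding $\delta^2$ shows that
\[
\mu(\tau)=\psi(d_{ab})+\psi(d_{bc})-\psi(d_{ac})+\varphi\Big(\frac{\delta^2}{d_{ab}d_{bc}d_{ac}}\Big).
\]
The case $\delta=0$ shows that $\psi$ is additive.

\step{3. Conclusion}
Let $\delta\ne0$. The barycentric coordinates of $o$ with respect to $a,b,c$ are $d_{bc}/\delta$, $-d_{ac}/\delta$ and $d_{ab}/\delta$. So $2V(\tau)=\delta$, and Lemma~\ref{lem:polar} gives $2V^*(\tau)=-\delta^2/(d_{ab}d_{bc}d_{ac})$. Thus the valuation $\nu=\mu-\psi(2V)+\varphi(2V^*)$ vanishes on every $\tau$, that is, on all admissible triangles not containing $o$. By triangulating from a generic interior point, it vanishes on all admissible polygons not containing $o$.

If $Q\subseteq P$ both lie in $\Pin2$, the edge lines of $Q$ dissect $P$ into $Q$ and such polygons. So $\nu(P)=\nu(Q)$. Any two members of $\Pin2$ contain a third, hence $\nu$ is constant.
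\end{proof}

\begin{lemma}\label{lem:plane}
If $\mu\ge0$, then $\mu$ is a linear combination of $\chi$, $V$ and $V^*$.
\end{lemma}
\begin{proof}
First suppose that the hypothesis of Lemma~\ref{lem:sym} holds. By \eqref{eq:dual}, the pair $(V,V^*)$ takes on triangles every positive value with $VV^*\ge27/4$. Since $\mu\ge0$, both $\psi_1$ and $\psi_2$ are bounded below on an interval. So they are linear, and we are done.

In general, let $\theta$ interchange the two coordinates. The special case applies to $P\mapsto\mu(P)+\mu(\theta P)$, so this valuation is continuous. It dominates $\mu$, and therefore $g$ is locally bounded.

Put $G(x,y)=g(e^x,e^y)$, and let $\partial_h$ and $\partial'_h$ be the difference operators with step $h$ in the first and second variable. By \eqref{eq:Dg} with $a=re_1$ and $b=e_2/r$, we can write
\[
\partial_h\partial'_kG(x,y)=R(h,k;x+y).
\]
Then, for $z=x+y$,
\[
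R(h,k;z+l)-R(h,k;z)=\partial_l\partial_h\partial'_kG(x,y)=\partial'_l\partial_h\partial'_kG(x,y).
\]
This expression is symmetric in $h,l$ and in $k,l$, hence also in $h,k$. It follows that $\Omega(h,k)=R(h,k;z)-R(k,h;z)$ does not depend on $z$. We have $R(h+h',k;z)=R(h,k;z)+R(h',k;z+h)$, and similarly in the second variable. So $\Omega$ is additive in $h$. Being locally bounded, it is linear in $h$. Since $\Omega(k,k)=0$ and $\Omega(h,0)=0$, we get $\Omega=0$. This is the hypothesis of Lemma~\ref{lem:sym}.
\end{proof}

\section{Main Results on $\Pin n$}

Denote by $(\mathrm H_n)$ the statement that every regular $\SL(n)$-invariant valuation $\Pin n\to\R$ is a linear combination of $\chi$, $V$ and $V^*$. By the previous section, $(\mathrm H_2)$ holds. We use three spaces of functions on $\R\setminus\{0\}$:
\[
N_1=\R\sgn t,\qquad N_2=\{\text{polynomials of degree}<n\},\qquad N_3=\R\,t .
\]

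\begin{lemma}\label{lem:structure}
Let $n\ge3$ and assume $(\mathrm H_{n-1})$. Let $Z\colon\Pin n\to C(\R^n)$ be a regular $\SL(n)$-covariant valuation.
\begin{enumerate}[(i)]
\item There are functions $A,B,C\colon\R\setminus\{0\}\to\R$ such that
\begin{equation}\label{eq:ABC}
Z(S)(u)=A(t_0)+A(t_n)+V(S)\,B[t_0,\dots,t_n]+V^*(S)\sum_{i=0}^n\lambda_iC(t_i)
\end{equation}
for every simplex $S\in\Pin n$ and every $u$ for which the numbers $t_i=\langle w_i,u\rangle$ are nonzero and satisfy $t_0<\dots<t_n$. The functions $A,B,C$ are determined exactly up to adding elements of $N_1,N_2,N_3$, respectively.
\item If a second regular $\SL(n)$-covariant valuation $\Pin n\to C(\R^n)$ agrees with $Z$ on all simplices in $\Pin n$, then it equals $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The valuation $\mu(P)=Z(P)(e_n)$ is invariant under all height preserving maps in $\SL(n)$. So is its extension to $\cG^n$.

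\step{1. Pyramids}
Fix $s>0$ and let $J_s=(-\infty,0)\cup(s,\infty)$. For $t\in J_s$ and a polytope $K\subseteq e_n^\perp=\R^{n-1}$ put
\[
Y_t(K)=\conv(\{te_n\}\cup(K+se_n)).
\]
This pyramid is admissible exactly when $K$ is. Its horizontal sections are dilates of $K$ by factors that do not depend on $K$. So every linear relation among functions $\one_K$ induces the same relation among the $\one_{Y_t(K)}$. Thus $K\mapsto\mu(Y_t(K))$ is an $\SL(n-1)$-invariant valuation on $\Pin{n-1}$, and its extension to admissible $K$ is given by the same expression.

Let $K\in\Pin{n-1}$. If $t<0$, then $Y_t(K)\in\Pin n$, so this valuation is regular. If $t>s$, then $Y_t(K)\cup Y_{-1}(K)\in\Pin n$, and
\[
\mu(Y_t(K))=\mu(Y_t(K)\cup Y_{-1}(K))-\mu(Y_{-1}(K))
\]
is a difference of two regular invariant valuations. In both cases $(\mathrm H_{n-1})$ gives
\begin{equation}\label{eq:pyr}
\mu(Y_t(K))=a_s(t)\chi(K)+b_s(t)V(K)+c_s(t)V^*(K)
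\end{equation}
for all $K\in\Pin{n-1}$, and hence for all admissible $K$.

\step{2. Simplices}
Let $S\in\Pin n$ be a simplex whose vertices have heights $t_0<\dots<t_n$ in $J_s$, and apply Lemma~\ref{lem:LV}. A height preserving shear moves $w_i$ to $t_ie_n$ and $Y_i$ to a pyramid $Y_{t_i}(K_i)$. Put
\[
\omega_i=\prod_{j\ne i}(t_i-t_j),\qquad q(t)=\frac{n(t-s)^n}{|t-s|},\qquad\kappa_j=\frac{\lambda_j(t_i-t_j)}{t_i}\quad(j\ne i).
\]
Since $\varepsilon_iV(Y_i)=V(S)\prod_{j\ne i}r_{ij}$, we have
\[
\varepsilon_iV(K_i)=V(S)\,q(t_i)/\omega_i .
\]
From $\sum\lambda_j=1$ and $\sum\lambda_jw_j=o$ we obtain
\[
\sum_{j\ne i}\kappa_j=1,\qquad\sum_{j\ne i}\kappa_j\big(w_i+r_{ij}(w_j-w_i)\big)=\frac s{t_i}\,w_i .
\]
So the $\kappa_j$ are the barycentric coordinates of the origin in $K_i$. They are all positive exactly when $i\in\{0,n\}$, and in these two cases $\varepsilon_i=1$. Lemma~\ref{lem:polar}, applied to $K_i$ and to $S$, gives
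\[
\varepsilon_iV^*(K_i)=\frac{t_i^n}{((n-1)!)^2\,V(S)\,q(t_i)\prod_{j\ne i}\lambda_j}=V^*(S)\,\lambda_i\,\frac{n^2t_i^n}{q(t_i)} .
\]
Now sum \eqref{eq:pyr} over $i$ with the signs $\varepsilon_i$. This proves \eqref{eq:ABC} for $u=e_n$ and nodes in $J_s$, with the functions
\begin{equation}\label{eq:abc}
A_s=a_s,\qquad B_s=q\,b_s,\qquad C_s(t)=n^2t^nc_s(t)/q(t).
\end{equation}
By covariance, the formula holds for every $u$ whose nodes $t_i$ are distinct and lie in $J_s$.

\step{3. Uniqueness of $A$, $B$, $C$}
Let $t_0<\dots<t_n$ be nonzero with $t_0<0<t_n$. There are $\lambda_i>0$ with $\sum\lambda_i=1$ and $\sum\lambda_it_i=0$. For any such $\lambda_i$ and any $W>0$, these data are realized by some $u$ and some simplex $S$ of volume $W$. Indeed, take any simplex of volume $W$ in which $o$ has coordinates $\lambda_i$, and note that $\sum\lambda_iw_i=o$ is, up to a factor, the only linear relation among its vertices. For fixed $\lambda_i$, the number $V^*(S)$ is a constant multiple of $1/W$.

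Suppose that the right side of \eqref{eq:ABC} vanishes for all nodes in $J$, where $J=J_s$ or $J=\R\setminus\{0\}$. Varying $W$ shows that the terms involving $A$, $B$ and $C$ vanish separately. Then $A(t_0)+A(t_n)=0$ gives $A\in N_1$ on $J$. The function $B$ agrees on $J$ with its interpolation polynomial at $n$ fixed nodes of both signs, so $B\in N_2$. Finally, the vector $(C(t_i))_i$ is orthogonal to a relatively open subset of the hyperplane $\{\lambda:\sum\lambda_it_i=0\}$. So it is proportional to $(t_i)_i$, and $C\in N_3$. Conversely, elements of $N_1,N_2,N_3$ contribute nothing to \eqref{eq:ABC}.

We can therefore modify the triples \eqref{eq:abc} for $s=1,\frac12,\frac13,\dots$ in turn so that each extends the previous one. This proves (i).

\step{4. General Polytopes}
Now let $Z$ be a difference of two regular covariant valuations, and suppose that it vanishes on all simplices in $\Pin n$. Formula \eqref{eq:pyr} holds for it by linearity. By Step 3, the functions \eqref{eq:abc} lie in $N_1,N_2,N_3$ on $J_s$.

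If $t<0$ and $K\in\Pin{n-1}$ is a simplex, then $Y_t(K)$ is a simplex in $\Pin n$. So \eqref{eq:pyr} vanishes for all dilates of $K$, and $a_s(t)=b_s(t)=c_s(t)=0$. An element of $N_1$, $N_2$ or $N_3$ that vanishes on $(-\infty,0)$ is zero. Hence $a_s,b_s,c_s$ vanish on $J_s$ for every $s>0$. Apply Lemma~\ref{lem:LV} with $s$ below all positive heights. It follows that $\mu$ vanishes on every admissible simplex whose vertices have distinct nonzero heights.

Let $P\in\Pin n$ have vertices of distinct nonzero heights. Triangulate its boundary without new vertices. Choose an interior point whose height is nonzero and different from those of the vertices, and which does not lie in the linear hull of any $(n-2)$-simplex of the triangulation. Coning from this point dissects $P$ into simplices of the kind just considered. So $\mu(P)=0$.

By covariance, for arbitrary $P\in\Pin n$ we get $Z(P)(u)=0$ whenever $\langle\cdot,u\rangle$ takes distinct nonzero values on the vertices of $P$. These $u$ are dense and $Z(P)$ is continuous. This proves (ii).
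\end{proof}

For $r\ne0$ write $\rho_rf(t)=f(rt)$. Replacing $u$ by $ru$ in \eqref{eq:ABC} has the effect of replacing
\begin{equation}\label{eq:scale}
(A,B,C)\qquad\text{by}\qquad(\rho_rA,\ r^{-n}\rho_rB,\ \rho_rC).
\end{equation}

\begin{lemma}\label{lem:hom}
Let $N$ be one of $N_1,N_2,N_3$, and suppose that $2^\sigma$ is not an eigenvalue of $\rho_2$ on $N$. If $\rho_rf-r^\sigma f\in N$ for all $r>0$, then there is an $f_0\in f+N$ with $\rho_rf_0=r^\sigma f_0$ for all $r>0$. If $\sigma$ is an integer, the same holds with $r\ne0$ in place of $r>0$.
\end{lemma}
\begin{proof}
Since $\rho_2-2^\sigma$ is invertible on $N$, it annihilates some $f_0\in f+N$. It then annihilates $\rho_rf_0-r^\sigma f_0\in N$ as well, so this function is zero.
\end{proof}

The eigenvalues of $\rho_2$ are $1$ on $N_1$, the numbers $1,2,\dots,2^{n-1}$ on $N_2$, and $2$ on $N_3$.

\begin{theorem}\label{thm:scalar}
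Let $n\ge2$. Every nonnegative $\SL(n)$-invariant valuation $\mu\colon\Pin n\to\R$ is a linear combination of $\chi$, $V$ and $V^*$. Thus $(\mathrm H_n)$ holds.
\end{theorem}
\begin{proof}
The measurable half of $(\mathrm H_n)$ is the theorem of Haberl and Parapatits, and the case $n=2$ is Lemma~\ref{lem:plane}. Let $n\ge3$ and assume $(\mathrm H_{n-1})$. Apply Lemma~\ref{lem:structure} to the constant functions $Z(P)=\mu(P)$. By \eqref{eq:scale}, for all $r\ne0$,
\[
\rho_rA-A\in N_1,\qquad\rho_rB-r^nB\in N_2,\qquad\rho_rC-C\in N_3 .
\]
By Lemma~\ref{lem:hom}, we may take $B(t)=c_1t^n$ and $C(t)=c_2$. The case $r=-1$ shows that the odd part of $A$ lies in $N_1$, so we may take $A$ even. Then $\rho_rA-A$ is both even and odd, so $A$ is a constant $c_0/2$. Hence $\mu=c_0\chi+c_1V+c_2V^*$ on simplices, and Lemma~\ref{lem:structure}\,(ii) completes the induction.
\end{proof}

In particular, Lemma~\ref{lem:structure} holds for every $n\ge3$.

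\begin{theorem}\label{thm:Cp}
Let $n\ge3$ and $p>0$, and let $Z\colon\Pin n\to C_p(\R^n)$ be a regular $\SL(n)$-covariant valuation. Then there are real constants $a_\pm,b_\pm,c_\pm,c'$ such that
\begin{equation}\label{eq:Z}
\begin{split}
Z(P)(u)={}&\sum_\pm\Big(a_\pm h(P,\pm u)^p+b_\pm\int_P\langle x,u\rangle_\pm^p\,dx+c_\pm\Gamma_{t_\pm^p}(P)(u)\Big)\\
&+c'\Lambda(P)(u)
\end{split}
\end{equation}
for all $P$ and $u$. Here $c'=0$ if $p\ne1$ or if $Z\ge0$.
\end{theorem}
\begin{proof}
Take $A,B,C$ from Lemma~\ref{lem:structure}. By \eqref{eq:scale} and the homogeneity of $Z(S)$,
\[
\rho_rA-r^pA\in N_1,\qquad\rho_rB-r^{n+p}B\in N_2,\qquad\rho_rC-r^pC\in N_3
\]
for all $r>0$. By Lemma~\ref{lem:hom}, we may take $A(t)=a_+t_+^p+a_-t_-^p$ and $B=b_+B_++b_-B_-$, with $B_\pm$ as in Example~\ref{ex:simplex}. If $p\ne1$, we may also take $C(t)=c_+t_+^p+c_-t_-^p$.

Let $p=1$. Then $C(rt)/r-C(t)=\ell(r)t$ for some function $\ell$, and applying this twice shows that $\ell$ is logarithmic. Hence
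\[
C(t)=c_+t_++c_-t_-+t\,\ell(|t|),\qquad c_\pm=C(\pm1).
\]

Suppose that $Z$ is measurable. Fix $S$ and $u$ as in \eqref{eq:ABC}, and replace the vertex $w_n$ by $rw_n$, $r\ge1$. The left side of \eqref{eq:ABC} is measurable in $r$. The right side is a continuous function of $r$ plus $\ell(rt_n)$ times a positive continuous function. So $\ell$ is measurable, and $\ell=c'\log$.

Suppose instead that $Z\ge0$, for the moment with arbitrary $p$. Letting $V(S)\to0$ in \eqref{eq:ABC}, with the $t_i$ and $\lambda_i$ fixed, gives $\sum\lambda_iC(t_i)\ge0$. Let $\lambda_1,\dots,\lambda_{n-1}$ tend to zero while $t_0=-y$ and $t_n=x$. We obtain
\begin{equation}\label{eq:Cpos}
y\,C(x)+x\,C(-y)\ge0\qquad\text{for all }x,y>0 .
\end{equation}
For $p=1$ this reads $c_++c_-+\ell(x/y)\ge0$. Since $\ell(x^k)=k\ell(x)$ for all integers $k$, it follows that $\ell=0$.

In all cases, Example~\ref{ex:simplex} and continuity in $u$ show that \eqref{eq:Z} holds on simplices. Its right side is a measurable covariant valuation, so Lemma~\ref{lem:structure}\,(ii) applies.
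\end{proof}

\begin{corollary}\label{cor:Lp}
Let $n\ge3$ and $p\ge1$, and let $\Phi\colon\Pin n\to\cK^n_o$ be an $\SL(n)$-contravariant $L_p$-Minkowski valuation. Then $Z(P)=h(\Phi P^*,\cdot)^p$ has the form \eqref{eq:Z} with $c'=0$ and $a_\pm,b_\pm,c_\pm\ge0$.
\end{corollary}
\begin{proof}
Since $Z\ge0$, Theorem~\ref{thm:Cp} applies and gives $c'=0$. Under dilations of $P$, the three pairs of valuations in \eqref{eq:six} are homogeneous of degrees $p$, $p+n$ and $p-n$. Dilating by large factors therefore gives
\[
b_+\int_P\langle x,u\rangle_+^p\,dx+b_-\int_P\langle x,u\rangle_-^p\,dx\ge0 .
\]
Let $P$ tend to an $n$-dimensional polytope that contains $o$ and lies on one side of $u^\perp$. This shows $b_\pm\ge0$.

By \eqref{eq:Cpos}, we have $c_+x^{p-1}+c_-y^{p-1}\ge0$ for all $x,y>0$. For $p>1$ this implies $c_\pm\ge0$. For $p=1$ we have $\Gamma_{t_+}=\Gamma_{t_-}$, so both constants can be replaced by $(c_++c_-)/2\ge0$.

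Finally we use that $Z(S)$ is convex. Choose a simplex $S\in\Pin n$ and a vector $u_0$ whose nodes are nonzero and satisfy $t_0<\dots<t_{n-1}=t_n$. The convex function $h(S,\cdot)^p$ is not differentiable at $u_0$, while the other five functions in \eqref{eq:six} are. If $a_+<0$, then $Z(S)+|a_+|h(S,\cdot)^p$ would be a sum of two convex functions that is differentiable at $u_0$. Both summands would then be differentiable there, a contradiction. So $a_+\ge0$. Using $-u_0$ gives $a_-\ge0$.
\end{proof}

Replacing $P$ by $P^*$ and taking $p$-th roots of the constants now yields the first main theorem.

\begin{corollary}\label{cor:Mink}
Let $n\ge3$, and let $\Phi\colon\Pin n\to\cK^n$ be a measurable $\SL(n)$-contravariant Minkowski valuation. Then there are $a_\pm,b,c\ge0$ and $b'\in\R$ such that
\[
\Phi P^*=a_+P+a_-(-P)+b\oM P+b'm(P)+c\,\Pi P^*
\]
for all $P\in\Pin n$.
\end{corollary}
\begin{proof}
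Apply Theorem~\ref{thm:Cp} with $p=1$ to $Z(P)=h(\Phi P^*,\cdot)$. Choose a simplex $S\in\Pin n$ and a vector $u_0$ for which exactly one node $t_i$ vanishes. Then $\Lambda(S)$ is not Lipschitz near $u_0$, whereas $Z(S)$ and the functions \eqref{eq:six} are. So $c'=0$, and we can rewrite \eqref{eq:Z} as
\[
Z(P)(u)=a_+h(P,u)+a_-h(P,-u)+b\,h(\oM P,u)+b'\langle m(P),u\rangle+c\,h(\Pi P^*,u).
\]
We have $Z(rP)(u)+Z(rP)(-u)\ge0$. Letting $r\to\infty$ and $r\to0$ gives $b\ge0$ and $c\ge0$. The last paragraph of the previous proof gives $a_\pm\ge0$.
\end{proof}

This proves the second main theorem. All operators involved extend continuously to convex bodies with the origin in the interior. By approximation, the two theorems therefore also classify the continuous valuations on that space.

\begin{remark}\label{rem:wild}
Let $\psi$ be additive and not linear. Then
\[
z(P)=\sum_{v\in\cN(P)}\psi\Big(\tfrac1n h(P,v)\vol_{n-1}(F(P,v))\Big)\frac v{h(P,v)}
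\]
is a contravariant vector valued valuation on $\Pin n$; see \cite{LMW22,TLL24}. On a simplex, $z(S)=\sum\psi(\lambda_iV(S))\xi_i$. This vanishes only if $\psi(\lambda_iV(S))/\lambda_i$ is independent of $i$, so $z$ is not identically zero. Since $z(2P)=2^{n-1}z(P)$, it is not a multiple of $m(P^*)$. Hence the Minkowski valuation $P\mapsto\{z(P)\}$ shows that the second main theorem fails without measurability.
\end{remark}

\section{Main Results on $\cP^2_o$}

The two arguments of $h(L,\cdot)$ in \eqref{eq:PiL} also occur, in monomials, in the planar tensor valuations of Haberl and Parapatits \cite{HP17}.

\begin{lemma}\label{lem:PiL}
For $p\ge1$ and $L\in\cK^2_o$, the operator $\Pi_{p,L}$ is a simple $\SL(2)$-contravariant $L_p$-Minkowski valuation on $\cP^2_o$.
\end{lemma}
\begin{proof}
Each integrand in \eqref{eq:PiL} is the $p$-th power of a nonnegative sublinear function of $u$. So \eqref{eq:PiL} defines a body in $\cK^2_o$ by Minkowski's inequality. The quantities $\langle v,u\rangle/h(P,v)$ and $\det(x,u)$, and the measure $h(P,v)\,dx$, are preserved when $\phi\in\SL(2)$ is applied to both $P$ and $u$. This gives contravariance. If $\dim P<2$, the sum is empty.

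For the valuation property, let $P\cup Q$ be convex and fix a unit vector $v$. Write $F(\cdot,v)$ for the support set in direction $v$. If $h(P,v)<h(Q,v)$, then $F(P\cup Q,v)=F(Q,v)$ and $F(P\cap Q,v)=F(P,v)$. If $h(P,v)=h(Q,v)$, these two sets are the union and the intersection of $F(P,v)$ and $F(Q,v)$. So the term belonging to each $v$ is a valuation.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $p\ge1$, and let $\Phi\colon\cP^2_o\to\cK^2_o$ be a simple $\SL(2)$-contravariant $L_p$-Minkowski valuation. Then $\Phi=\Pi_{p,L}$ for exactly one $L\in\cK^2_o$.
\end{theorem}
\begin{proof}
Let $T_d=\conv\{o,e_1,e_1+de_2\}$ and $f_d=h(\Phi T_d,\cdot)^p$ for $d\ge0$. Let $\sigma_y$ be the shear $(x_1,x_2)\mapsto(x_1,x_2+yx_1)$. A valuation on $\cP^2_o$ with values in an abelian group is determined by its values on $\{o\}$ and on triangles with a vertex at $o$ \cite[Lemma 3.4]{Par14}. Every such triangle is an $\SL(2)$-image of some $T_d$. So $\Phi=\Pi_{p,L}$ is equivalent to
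\begin{equation}\label{eq:fd}
f_d(u)=\int_0^dh(L,\sigma_{-y}u)^p\,dy\qquad\text{for all }d>0\text{ and }u\in\R^2 .
\end{equation}
Dividing by $d$ and letting $d\to0$ shows that $L$ is unique.

Since $T_{d+d'}$ is dissected into $T_d$ and $\sigma_dT_{d'}$, we have
\[
f_{d+d'}(u)=f_d(u)+f_{d'}(\sigma_{-d}u).
\]
So $f_d$ increases with $d$. For the bodies $L_k=k^{1/p}\,\Phi T_{1/k}$, $k=1,2,\dots$, iteration gives
\begin{equation}\label{eq:riemann}
f_{j/k}(u)=\frac1k\sum_{i=0}^{j-1}h(L_k,\sigma_{-i/k}u)^p .
\end{equation}
The function $y\mapsto h(L_k,\sigma_yu)^p$ is convex. With $j=k$, Jensen's inequality gives $h(L_k,\sigma_{-(k-1)/(2k)}u)^p\le f_1(u)$ for all $u$. Hence the $L_k$ are uniformly bounded, and a subsequence converges to some $L\in\cK^2_o$.

For $j=\lfloor dk\rfloor$ we have $f_{j/k}\le f_d\le f_{(j+1)/k}$. By \eqref{eq:riemann}, both bounds converge along the subsequence to the right side of \eqref{eq:fd}.
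\end{proof}

\begin{example}\label{ex:infinite}
For $\theta>0$ let $L_\theta=\conv\{\pm e_1,\pm\theta e_2\}$. For $r>0$,
\[
h(\Pi_{p,L_\theta}[-r,r]^2,e_1)^p=2r\int_{-r}^r\max\{r^{-1},\theta|y|\}^p\,dy+4\theta^pr^{2+p}.
\]
This equals $4r^{2-p}+4\theta^pr^{2+p}$ for $r\le\theta^{-1/2}$ and is strictly larger for $r>\theta^{-1/2}$. As a function of $r$, it is real analytic everywhere except at $\theta^{-1/2}$, where it is not. So the valuations $P\mapsto h(\Pi_{p,L_\theta}P,\cdot)^p$, $\theta>0$, are linearly independent on $\Pin2$.
\end{example}

Lemma~\ref{lem:PiL}, Theorem~\ref{thm:plane} and Example~\ref{ex:infinite} together give the third main theorem.

\end{document}
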